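\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\db}{\overline{\partial}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{d(\mathcal{C}_{q_1},\mathcal{C}_{q_2})}

\begin{document}
\title{A short proof of stability and uniqueness for a two-dimensional
inverse boundary value problem with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stability and uniqueness theorems of
Bl{\aa}sten, Imanuvilov and Yamamoto for the Schr\"odinger equation in the
plane. It uses Fourier series in place of stationary phase. The same proof
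raises the exponent in the logarithmic estimate for $W^s_2$-potentials from
$s/2$ to $s$, and gives uniqueness in $L^p$ for every $p>1$.
\end{abstract}

This paper concerns the determination of a rough potential in a planar domain
from the Cauchy data of the Schr\"odinger equation. Global uniqueness goes
back to Sylvester and Uhlmann \cite{SU} in dimensions three and higher, and to
Nachman \cite{Na} for conductivities in the plane. Logarithmic stability
estimates originate with Alessandrini \cite{Al}, and the examples of Mandache
\cite{Man} show that the logarithm is unavoidable. General planar potentials
became accessible when Bukhgeim \cite{Bu} introduced solutions with a
quadratic phase. With these solutions, Novikov and Santacesaria \cite{NS}
obtained stability for $C^2$-potentials, and Astala, Faraco and Rogers
\cite{AFR} reconstructed $W^{1/2}_2$-potentials.

For rougher potentials, Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY},
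building on \cite{Bla} and \cite{IY}, proved stability in $W^s_2$ with
logarithmic exponent $s/2$, and uniqueness in $L^p$ for $p>2$. Bl{\aa}sten,
Tzou and Wang \cite{BTW} extended the uniqueness to $p>4/3$. Recently
C\^arstea and Wang \cite{CW} and, independently, Feizmohammadi \cite{Fe}
showed that the Dirichlet-to-Neumann map determines an $L^p$-potential for
every $p>1$.

Our purpose is to derive both theorems of \cite{BIY} from one elementary
inequality. We fix the quadratic part of Bukhgeim's phase and let its linear
part run through a lattice. The products of the resulting solutions are then a
small perturbation of an orthogonal basis, and the perturbation can be
absorbed.

Several ingredients are borrowed. The solutions are Bukhgeim's, in the form
used in \cite{NS} and \cite{AFR}. The idea of measuring the oscillating
potential in a norm of negative order is found in \cite{AFR}, and that of
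averaging such a norm over the parameters of the phase is due to Haberman and
Tataru \cite{HT}. In dimensions three and higher, Alberti and Santacesaria
\cite{AS} use solutions indexed by a lattice to write the data as Fourier
coefficients plus a contraction. Some of the error terms are absorbed in
\cite{BIY} as well. What we add is the observation that, by Lemma \ref{key},
the whole error can be absorbed for one fixed quadratic term.

Section 1 sets up the problem and Section 2 states the results. Section 3
contains three lemmas, and Section 4 the construction of the solutions and the
main inequality. The two theorems are deduced in Sections 5 and 6.

\section{Formulation}

Throughout, $X\subset\R^2$ is a bounded domain with $C^\infty$-boundary, and
functions are complex-valued. For $q\in L^p(X)$, $p>1$, put
$L_qu=\Delta u+qu$. Recall that $W^1_2(X)\subset L^t(X)$ for every finite $t$.
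Hence a solution $u\in W^1_2(X)$ of $L_qu=0$ has a normal derivative in
$W^{-1/2}_2(\partial X)$, defined by
\begin{equation}\label{normal}
\langle\partial_\nu u,v\rangle=\int_X(\nabla u\cdot\nabla v-quv)\,dx,
\qquad v\in W^1_2(X).
\end{equation}
The \emph{Cauchy data} of $q$ are
\[
\mathcal C_q=\{(u|_{\partial X},\partial_\nu u);\ u\in W^1_2(X),\ L_qu=0\}.
\]
When zero is not a Dirichlet eigenvalue of $L_q$, this set is the graph of the
Dirichlet-to-Neumann map
$\Lambda_q:W^{1/2}_2(\partial X)\to W^{-1/2}_2(\partial X)$.
As in \cite{BIY}, two sets of data are compared by means of
\[
\dist=\sup\left\{\abs{\int_X(q_1-q_2)u_1u_2\,dx};\
L_{q_j}u_j=0,\ \norm{u_j}_{W^1_2(X)}=1\right\}.
\]

{\bf Notations.} We write $z=x_1+ix_2$,
$\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\db=\frac12(\partial_{x_1}+i\partial_{x_2})$, so that $\Delta=4\partial\db$.
The closure of $C_0^\infty(X)$ in $W^s_2(X)$ is $\mathring W^s_2(X)$, and
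$p'=p/(p-1)$. We fix a square $K=(-R,R)^2$ containing $\overline X$ and the
lattice $\Gamma=\frac\pi R\Z^2$. All spaces $\ell^t$ and all convolutions are
taken over $\Gamma$.

\section{Main results}

\begin{theorem}\label{T1}
Let $s\in(0,1]\setminus\{\frac12\}$ and $M>0$. There is a constant
$C=C(X,s,M)$ with the following property. If $\norm{q_j}_{W^s_2(X)}\le M$ for
$j=1,2$ and $q_1-q_2\in\mathring W^s_2(X)$, then, with $d=\dist$,
\[
\norm{q_1-q_2}_{L^2(X)}\le
\begin{cases}
C\left(1+\ln\frac1d\right)^{-s}&\text{if }d<1,\\[2pt]
Cd&\text{if }d\ge1.
\end{cases}
\]
\end{theorem}

For $d=0$ the right-hand side is read as zero. Theorem 2.1 of \cite{BIY} has
the same hypotheses and the exponent $-s/2$, so it follows from
Theorem \ref{T1}.

\begin{corollary*}
If in addition zero is a Dirichlet eigenvalue of neither $L_{q_1}$ nor
$L_{q_2}$, the same estimate holds with the operator norm
$\norm{\Lambda_{q_1}-\Lambda_{q_2}}$ in place of $d$.
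\end{corollary*}

For potentials in $W^{1/2}_2(X)$, both statements can be applied with any
$s<\frac12$, because $\mathring W^s_2(X)=W^s_2(X)$ for such $s$
\cite[Chapter 1, Theorem 11.1]{LM}.

\begin{theorem}\label{T2}
Two potentials $q_1,q_2\in L^p(X)$, $p>1$, with
$\mathcal C_{q_1}=\mathcal C_{q_2}$ are equal.
\end{theorem}

For $p>2$ this is Theorem 2.2 of \cite{BIY}. For $p>1$, when zero is not a
Dirichlet eigenvalue, it is due to \cite{CW} and \cite{Fe}.

The proof is simpler than the earlier ones in the following respects.
\begin{enumerate}
\item
No rate of decay in the large parameter $\tau$ is needed, even for stability.
This removes the estimates of oscillatory Cauchy integrals on which
\cite{BIY}, \cite{BTW} and \cite{CW} rest, with their cut-offs at the critical
point and their integrations by parts. The stationary phase lemma is not
needed either.
\item
Those papers treat the first terms of a Neumann series separately from its
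tail. Here one application of H\"older's inequality bounds the entire error.
\item
In contrast to \cite{Fe}, we use no $\db$-equation in the frequency, no
boundary integral equation and no unique continuation.
\end{enumerate}

\section{Key lemmas and definitions}

In this section and the next, $1<p\le2$. Unless stated otherwise, $C$ denotes
constants depending only on $X$, $R$ and $p$. We first record the standard
relation between $d$ and the boundary data.

\begin{lemma}\label{green}
Let $q_1,q_2\in L^p(X)$. If $\mathcal C_{q_1}=\mathcal C_{q_2}$, then
$\dist=0$. If both Dirichlet-to-Neumann maps are defined, then
$\dist\le C\norm{\Lambda_{q_1}-\Lambda_{q_2}}$.
\end{lemma}

\begin{proof}
Let $L_{q_j}u_j=0$. Suppose that $L_{q_2}v=0$ and that $v$ has the same trace
as $u_1$. By \eqref{normal},
$\langle\partial_\nu u_2,u_1\rangle=\langle\partial_\nu u_2,v\rangle
=\langle\partial_\nu v,u_2\rangle$, and so
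\[
\int_X(q_1-q_2)u_1u_2\,dx
=\langle\partial_\nu u_2,u_1\rangle-\langle\partial_\nu u_1,u_2\rangle
=\langle\partial_\nu v-\partial_\nu u_1,u_2\rangle.
\]
In the first case we can choose $v$ with $\partial_\nu v=\partial_\nu u_1$. In
the second, the right-hand side is
$\langle(\Lambda_{q_2}-\Lambda_{q_1})u_1,u_2\rangle$, and the trace theorem
applies.
\end{proof}

For $\tau>0$, $k\in\Gamma$ and $f\in L^1(X)$, define
\[
e_k(x)=e^{i\tau x_1x_2+ik\cdot x},\qquad
F_\tau f(k)=\int_Xe_kf\,dx.
\]
Up to normalization, $F_\tau f$ is the sequence of Fourier coefficients on $K$
of $e^{i\tau x_1x_2}f$, extended by zero. Therefore $F_\tau$ is injective, and
the theorems of Parseval and Hausdorff--Young give, for every $\tau$,
\begin{equation}\label{HY}
\norm{F_\tau f}_{\ell^2}=2R\norm f_{L^2(X)},\qquad
\norm{F_\tau f}_{\ell^{p'}}\le C\norm f_{L^p(X)}.
\end{equation}

The only purpose of the term $\tau x_1x_2$ is the following known variant of
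the Riemann--Lebesgue lemma (compare \cite[Section 2]{CW}).

\begin{lemma}\label{RL}
As $\tau\to\infty$, we have $\norm{F_\tau f}_{\ell^\infty}\to0$, uniformly for
$f$ in any compact subset of $L^1(X)$.
\end{lemma}

\begin{proof}
Integrating over $\R^2$ instead of $X$, we may regard $F_\tau$ as an operator
from $L^1(\R^2)$ to $\ell^\infty$ of norm at most one. If
$f(x)=f_1(x_1)f_2(x_2)$ with $f_1,f_2\in C_0^\infty(\R)$, and
$\widehat{f_1}(\xi)=\int e^{i\xi t}f_1(t)\,dt$, then
\[
\abs{F_\tau f(k)}
\le\int_\R\lvert\widehat{f_1}(k_1+\tau x_2)\rvert\,\lvert f_2(x_2)\rvert\,dx_2
\le\tau^{-1}\norm{\widehat{f_1}}_{L^1(\R)}\norm{f_2}_{L^\infty(\R)}.
\]
Such products span a dense subspace of $L^1(\R^2)$. A bounded family of
operators which tends to zero on a dense subspace does so uniformly on compact
sets.
\end{proof}

For $f\in L^p(X)$, let $N_\tau f(k)$ be the smallest constant such that
\begin{equation}\label{N}
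\abs{\int_Xe_kfvw\,dx}\le N_\tau f(k)\norm v_{W^1_2(X)}\norm w_{W^1_2(X)}
\quad\text{for all }v,w\in W^1_2(X).
\end{equation}
This quantity will control both the construction of the solutions and the
error in the integral identity.

\begin{lemma}\label{key}
For all $f\in L^p(X)$ and $\tau>0$,
\[
\norm{N_\tau f}_{\ell^{2p'}}
\le C\norm{F_\tau f}_{\ell^{p'}}^{2/3}\norm{F_\tau f}_{\ell^\infty}^{1/3}
\le C\norm{F_\tau f}_{\ell^{p'}}.
\]
\end{lemma}

\begin{proof}
Write $F=F_\tau f$ and $h(m)=(1+|m|^2)^{-1}$, $m\in\Gamma$. Let $v,w$ have
norm one in $W^1_2(X)$. Apply a bounded extension operator
$W^1_2(X)\to\mathring W^1_2(K)$ and expand in Fourier series:
\[
v=\sum_mv_me^{im\cdot x},\qquad w=\sum_nw_ne^{in\cdot x},\qquad
\sum_m\frac{|v_m|^2+|w_m|^2}{h(m)}\le C.
\]
Both series converge in $W^1_2(X)$, hence in $L^{2p'}(X)$. We may therefore
integrate term by term, and the Cauchy--Schwarz inequality gives
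\begin{align*}
\abs{\int_Xe_kfvw\,dx}^2&=\Big|\sum_{m,n}F(k+m+n)v_mw_n\Big|^2\\
&\le C\sum_{m,n}|F(k+m+n)|^2h(m)h(n).
\end{align*}
Since $h$ is even, this says that $(N_\tau f)^2\le C\,|F|^2*h*h$.

The lattice is two-dimensional, so $h\in\ell^t$ for every $t>1$. Take
$\frac1t=1-\frac1{6p'}$. Then $\frac4{3p'}+\frac2t=2+\frac1{p'}$, and Young's
convolution inequality yields
\[
\norm{N_\tau f}_{\ell^{2p'}}^2
\le C\norm{\,|F|^2*h*h}_{\ell^{p'}}
\le C\norm{\,|F|^2}_{\ell^{3p'/4}}\norm h_{\ell^t}^2
\le C\norm F_{\ell^{3p'/2}}^2.
\]
Finally,
$\norm F_{\ell^{3p'/2}}\le\norm F_{\ell^{p'}}^{2/3}\norm F_{\ell^\infty}^{1/3}$
and $\norm F_{\ell^\infty}\le\norm F_{\ell^{p'}}$.
\end{proof}

\section{Preliminary estimates}

We use the Cauchy operators
\[
\db^{-1}g(z)=\frac1\pi\int_X\frac{g(\xi)}{z-\zeta}\,d\xi,\qquad
\partial^{-1}g(z)=\frac1\pi\int_X\frac{g(\xi)}{\overline z-\overline\zeta}\,d\xi,
\qquad\zeta=\xi_1+i\xi_2.
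\]
They are bounded on $L^1(X)$, where they are right inverses of $\db$ and
$\partial$ in the sense of distributions, and they are bounded from $L^2(X)$
to $W^1_2(X)$; see \cite[Chapter I]{Ve}. The holomorphic polynomial
\[
\Phi(z)=\frac{\tau}{4i}z^2+\frac{k_1-ik_2}{2}z
\]
satisfies $\Phi+\overline\Phi=\tau x_1x_2+k\cdot x$, that is,
$e^{i\Phi}e^{i\overline\Phi}=e_k$.

\begin{proposition}\label{cgo}
There is $\delta=\delta(X)>0$ such that, if $q\in L^p(X)$ and
$N_\tau q(k)\le\delta$, then $L_qu=0$ has solutions $e^{i\Phi}(1+r)$ and
$e^{i\overline\Phi}(1+\tilde r)$ with
\[
\norm r_{W^1_2(X)}+\norm{\tilde r}_{W^1_2(X)}\le CN_\tau q(k).
\]
\end{proposition}

\begin{proof}
Let $v\in W^1_2(X)$, so that $qv\in L^1(X)$. For $g\in C_0^\infty(X)$,
Fubini's theorem and \eqref{N} give
\[
\abs{\int_Xg\,\partial^{-1}(e_kqv)\,dx}
=\abs{\int_Xe_kqv\,\partial^{-1}g\,dx}
\le CN_\tau q(k)\norm v_{W^1_2(X)}\norm g_{L^2(X)}.
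\]
By duality,
$\norm{\partial^{-1}(e_kqv)}_{L^2(X)}\le CN_\tau q(k)\norm v_{W^1_2(X)}$.
Hence the operator
\[
Sv=-\tfrac14\db^{-1}\big(\overline{e_k}\,\partial^{-1}(e_kqv)\big)
\]
has norm at most $C_0N_\tau q(k)$ on $W^1_2(X)$, with $C_0=C_0(X)$. Take
$\delta=1/(2C_0)$. Then $r=\sum_{j\ge1}S^j1$ obeys the required bound, and
$r=S(1+r)$. For $u=e^{i\Phi}(1+r)$ we obtain
\[
4\db u=4e^{i\Phi}\,\db r
=-e^{-i\overline\Phi}\partial^{-1}\big(e^{i\overline\Phi}qu\big).
\]
Since $\partial\overline\Phi=0$, applying $\partial$ gives $\Delta u=-qu$. For
the second solution, interchange $\partial$ with $\db$ and $\Phi$ with
$\overline\Phi$.
\end{proof}

Both theorems will follow from the next inequality.

\begin{proposition}\label{main}
Let $\mathcal K$ be a compact subset of $L^p(X)$. There exist $\tau>0$ and
$A>0$ such that, for all $q_1,q_2\in\mathcal K$ and all $\rho>0$, the
difference $Q=q_1-q_2$ satisfies
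\begin{equation}\label{mainineq}
\norm{F_\tau Q}_{\ell^{p'}}
\le Ae^{A\rho}\dist+2\norm{F_\tau Q}_{\ell^{p'}(|k|>\rho)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{HY} and Lemmas \ref{RL} and \ref{key},
\[
\varepsilon(\tau):=\sup_{q\in\mathcal K}\norm{N_\tau q}_{\ell^{2p'}}
\longrightarrow0\quad\text{as }\tau\to\infty.
\]
Suppose that $\varepsilon(\tau)\le\delta$. Then $N_\tau q_j(k)\le\delta$ for
every $k\in\Gamma$, and Proposition \ref{cgo} provides solutions
\[
u_1=e^{i\Phi}(1+r_1),\qquad u_2=e^{i\overline\Phi}(1+r_2)
\]
of $L_{q_j}u_j=0$ with $\norm{r_j}_{W^1_2(X)}\le CN_\tau q_j(k)\le C\delta$.
We have
\begin{equation}\label{identity}
\int_XQu_1u_2\,dx=F_\tau Q(k)+E(k),\qquad
E(k)=\int_Xe_kQ\,(r_1+r_2+r_1r_2)\,dx.
\end{equation}
Applying \eqref{N} to the pairs $(r_1,1)$, $(1,r_2)$ and $(r_1,r_2)$, we find
\[
|E(k)|\le CN_\tau Q(k)\big(N_\tau q_1(k)+N_\tau q_2(k)\big).
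\]
By H\"older's inequality and Lemma \ref{key},
\[
\norm E_{\ell^{p'}}\le C\varepsilon(\tau)\norm{N_\tau Q}_{\ell^{2p'}}
\le C_1\varepsilon(\tau)\norm{F_\tau Q}_{\ell^{p'}},
\]
where $C_1$ does not depend on $\tau$.

Now fix $\tau$ so that $\varepsilon(\tau)\le\delta$ and
$C_1\varepsilon(\tau)\le\frac12$, and allow the constants to depend on this
$\tau$. Since $|\Phi|+|\partial\Phi|\le C(1+|k|)$ on $X$, we have
$\norm{u_j}_{W^1_2(X)}\le Ce^{C|k|}$. Thus \eqref{identity} and the definition
of $d$ give
\[
|F_\tau Q(k)|\le Ce^{C|k|}\dist+|E(k)|.
\]
We use this at the lattice points with $|k|\le\rho$, of which there are at
most $C(1+\rho)^2$, and obtain
\[
\norm{F_\tau Q}_{\ell^{p'}}\le Ce^{C\rho}\dist
+\tfrac12\norm{F_\tau Q}_{\ell^{p'}}+\norm{F_\tau Q}_{\ell^{p'}(|k|>\rho)}.
\]
The middle term is finite by \eqref{HY}. Moving it to the left proves
\eqref{mainineq}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

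Here the constants depend on $X$, $s$ and $M$. We use two standard facts
\cite[Chapter 1, Theorems 16.1 and 11.4]{LM}. The embedding
$W^s_2(X)\subset L^2(X)$ is compact for $s>0$, and extension by zero is
bounded from $\mathring W^s_2(X)$ to $W^s_2(\R^2)$ for
$s\in(0,1]\setminus\{\frac12\}$.

By the first fact, Proposition \ref{main} applies with $p=2$ to the closure in
$L^2(X)$ of the ball $\{\norm q_{W^s_2(X)}\le M\}$. This fixes $\tau$ and $A$
in terms of $X$, $s$ and $M$.

To bound the last term of \eqref{mainineq}, choose $\chi\in C_0^\infty(K)$
equal to one on $X$. The inequality
\[
\sum_{k\in\Gamma}(1+|k|^2)^\sigma\abs{\int_Ke_k\chi f\,dx}^2
\le C\norm f_{W^\sigma_2(\R^2)}^2
\]
holds for $\sigma=0$ and $\sigma=1$, by Parseval's identity for
$e^{i\tau x_1x_2}\chi f$ and its gradient. By interpolation it holds for
$\sigma=s$. Taking for $f$ the zero extension of $Q=q_1-q_2$, we get
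$\norm{F_\tau Q}_{\ell^2(|k|>\rho)}\le C\rho^{-s}$. Therefore \eqref{HY} and
\eqref{mainineq} yield
\begin{equation}\label{final}
\norm{q_1-q_2}_{L^2(X)}\le C\big(e^{A\rho}d+\rho^{-s}\big)
\quad\text{for all }\rho>0.
\end{equation}

\noindent{\bf Case 1:} $d<1$. If $d=0$, let $\rho\to\infty$. Otherwise take
$\rho=\frac1{2A}(1+\ln\frac1d)$. Then $e^{A\rho}d=\sqrt{ed}$, and both terms
in \eqref{final} are at most $C(1+\ln\frac1d)^{-s}$.

\smallskip
\noindent{\bf Case 2:} $d\ge1$. The a priori bound gives
$\norm{q_1-q_2}_{L^2(X)}\le2M\le2Md$.

\smallskip
This proves the theorem. By Lemma \ref{green}, inequality \eqref{final} also
holds with $\norm{\Lambda_{q_1}-\Lambda_{q_2}}$ in place of $d$, and the same
two cases prove the Corollary. \qed

\section{Proof of Theorem \ref{T2}}

As $X$ is bounded, we may assume that $1<p\le2$. Lemma \ref{green} gives
$\dist=0$. Proposition \ref{main} with $\mathcal K=\{q_1,q_2\}$ then provides
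a $\tau$ such that
\[
\norm{F_\tau(q_1-q_2)}_{\ell^{p'}}
\le2\norm{F_\tau(q_1-q_2)}_{\ell^{p'}(|k|>\rho)}
\quad\text{for all }\rho>0.
\]
The sequence $F_\tau(q_1-q_2)$ lies in $\ell^{p'}$ by \eqref{HY}, and
$p'<\infty$, so the right-hand side tends to zero as $\rho\to\infty$. Since
$F_\tau$ is injective, $q_1=q_2$. \qed

\end{document}
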